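\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting unlabeled chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find functional equations for the generating function of unlabeled chordal graphs by coloring the vertices of a clique and taking a signed average over permutations of the colors. The method counts unlabeled chordal graphs on $n$ vertices in time $e^{O(\sqrt n)}$ and labeled ones with $n^{2+o(1)}$ arithmetic operations. It also shows that the growth constant of chordal graphs of tree-width at most $t$ is asymptotic to $2^t/(t\log 2)$.
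\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{chordal} if it has no induced cycle of length four or more. Equivalently, it can be built up one vertex at a time, each new vertex being joined to a (possibly empty) clique. If we start from a $k$-clique and use only $k$-cliques, we get the $k$-trees. The tree-width of a chordal graph is one less than the size of its largest clique.

Labeled chordal graphs were counted by Wormald \cite{wormald}, and Bender, Richmond, and Wormald \cite{brw} showed that almost all of them are split graphs. H\'ebert-Johnson, Lokshtanov, and Vigoda \cite{hlv} gave a polynomial-time counting algorithm, which uses $O(n^7)$ arithmetic operations, and asked for a substantially faster one. Castellv\'i, Drmota, Noy, and Requil\'e \cite{cdnr} proved that the number of labeled connected chordal graphs of tree-width at most $t$ is asymptotic to $c_tn^{-5/2}\gamma_t^n n!$, and computed $\gamma_t$ numerically for $t\le 7$.

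Less is known about unlabeled graphs. Gainer-Dewar \cite{gainer} counted unlabeled $k$-trees, and Gainer-Dewar and Gessel \cite{gg} reduced the answer to a short system of equations indexed by partitions. Castellv\'i and Requil\'e \cite{cr} treated bounded tree-width, using cycle index series that record the action of automorphisms on cliques. H\'ebert-Johnson and Lokshtanov \cite{hl} counted chordal graphs with a prescribed automorphism, in time exponential in the number of moved points. The best result that we know is due to Sun \cite{sun}, who made the eight recurrences of \cite{hlv} equivariant. His dynamic program runs in time $n^{O(\sqrt n)}$ and extends the known values from $n=15$ to $n=20$. Table~\ref{t-known} shows the first few.

\begin{table}[ht]
\centering
\begin{tabular}{l|*{8}r}
\toprule
$n$ & 1&2&3&4&5&6&7&8\\
\midrule
unlabeled & 1&2&4&10&27&94&393&2119\\
unlabeled connected & 1&1&2&5&15&58&272&1614\\
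labeled connected & 1&1&4&35&541&13302&489287&25864897\\
\bottomrule
\end{tabular}
\caption{Chordal graphs on $n$ vertices \cite[A048193, A048192, A007134]{oeis}}
\label{t-known}
\end{table}

We show that the generating function for all unlabeled chordal graphs has a description as short as the one for $k$-trees. It is given in Theorem~\ref{t-main}, which also allows any lower bound on the connectivity and any upper bound $w$ on the size of a clique. We obtain three further results.
\begin{enumerate}
\item The unlabeled graphs can be counted in time $e^{O(\sqrt w)}n^{O(1)}$ (Proposition~\ref{p-time}). This is polynomial for $w=O(\log^2n)$. With no bound on cliques it is $e^{O(\sqrt n)}$, which improves on \cite{sun} and is of the same form as the cost of P\'olya's formula for all graphs.
\item The labeled graphs can be counted with $O(n^3)$ arithmetic operations, or $n^{2+o(1)}$ using fast multiplication (Theorem~\ref{t-labeled}). This answers the question of \cite{hlv} for counting.
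\item We have $\gamma_t\sim 2^t/(t\log 2)$, and the same holds for unlabeled graphs. Theorem~\ref{t-growth} gives both constants with an exponentially small relative error.
\end{enumerate}
We do not count all unlabeled chordal graphs in polynomial time. As noted in \cite{hl}, no such algorithm is known even for the class of all graphs.

Our starting point is the idea of Gainer-Dewar and Gessel. Once the vertices of a clique have distinct colors, the pieces attached to it form a multiset, and the colors can be removed afterwards by averaging over the symmetric group. In a $k$-tree, a piece attached to a $k$-clique has exactly one vertex adjacent to the whole clique. This vertex inherits the missing color and the decomposition continues. In a chordal graph a piece may have many such vertices, and they may induce any connected chordal graph, so there is no preferred vertex to color next. The algorithms of \cite{hlv,sun}, which also split a graph at a clique, deal with this by recording the times at which vertices disappear when simplicial vertices are repeatedly deleted.

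Instead, we enlarge the colored clique in every possible way and attach signs so that each piece is counted once. The identity that provides the signs is a dissimilarity characteristic theorem in the sense of Otter \cite{otter}. Such theorems are traditionally used once, to remove a root. We use ours at every step of the decomposition. Signs that depend on the number of cycles of a permutation appear in a similar way in Robinson's enumeration of unlabeled acyclic digraphs \cite{robinson}.

\section{Enumerative lemmas}

We need two facts about group actions. Neither involves chordality.

For a partition $\lambda$, let $|\lambda|$ be the sum of its parts, $\ell(\lambda)$ the number of parts, and $m_i(\lambda)$ the number of parts equal to $i$. Put $z_\lambda=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$, so that $|\lambda|!/z_\lambda$ permutations have cycle type $\lambda$. If $\pi$ has cycle type $\lambda$, then $\lambda^j$ denotes the cycle type of $\pi^j$, and
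\[
\binom{\lambda}{\nu}=\prod_i\binom{m_i(\lambda)}{m_i(\nu)}
\]
is the number of $\pi$-invariant sets on which $\pi$ has cycle type $\nu$. The partition $\lambda\cup\mu$ has the parts of $\lambda$ together with those of $\mu$. We write $\cyc(\pi)$ for the number of cycles of $\pi$.

The first lemma is the one-variable case of \cite[Lemma 2]{gg}.

\begin{lemma}\label{l-multiset}
Let $X$ be a set whose elements are weighted by positive powers of $x$, with finitely many of each weight, and let $\pi$ be a weight-preserving permutation of $X$. Let $h_j(x)$ be the total weight of the elements fixed by $\pi^j$. Then the finite multisets of elements of $X$ that are fixed by $\pi$, weighted multiplicatively, have total weight $\exp\bigl(\sum_{j\ge1}h_j(x^j)/j\bigr)$.
\end{lemma}

\begin{proof}
An orbit of $r$ elements of weight $x^d$ contributes the factor $1/(1-x^{rd})$ both to the total weight and to the exponential.
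\end{proof}

A \emph{rooted graph} is a graph with a distinguished clique, its \emph{root}, whose vertices have distinct colors. The other vertices are uncolored. If the set of colors is $[m]=\{1,\dots,m\}$, we call the graph \emph{$m$-rooted}; a $0$-rooted graph is just a graph. An \emph{unlabeled} rooted graph is a class under color-preserving isomorphism. Its \emph{weight} is $x^d$, where $d$ is the number of uncolored vertices. The group $\Sym_m$ acts on unlabeled $m$-rooted graphs by permuting the colors.

Let $G$ be $m$-rooted with root $K$. For $\pi\in\Sym_m$, let $\Gamma_\pi$ be the set of automorphisms of the underlying graph that map $K$ to itself and induce $\pi$ on the colors. Let $\Gamma$ be the group of automorphisms that fix $K$ pointwise. If the unlabeled graph $G$ is fixed by $\pi$, then $\Gamma_\pi$ is a coset of $\Gamma$. Otherwise $\Gamma_\pi$ is empty.

The \emph{link} of $G$ is the subgraph induced by the vertices outside $K$ that are adjacent to every vertex of $K$. A \emph{$q$-extension} of $G$ is an $(m+q)$-rooted graph obtained by giving the colors $m+1,\dots,m+q$ to the vertices of a $q$-clique of the link. For $\sigma\in\Sym_q$, let $\pi\oplus\sigma$ act as $\pi$ on the old colors and as $\sigma$ on the new ones. Let $e_G(\pi,\sigma)$ be the number of unlabeled $q$-extensions of $G$ fixed by $\pi\oplus\sigma$. This depends on $\sigma$ only through its cycle type, and here and below we let a cycle type stand for any permutation of that type.

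The second lemma is a form of Burnside's lemma.

\begin{lemma}\label{l-average}
For any function $\varphi$ of cycle types,
\[
\sum_{\mu\vdash q}\frac{\varphi(\mu)}{z_\mu}\,e_G(\pi,\mu)
=\frac1{|\Gamma|}\sum_{g\in\Gamma_\pi}\sum_{Q}\varphi(g|_Q),
\]
where $Q$ runs over the $q$-cliques of the link of $G$ with $g(Q)=Q$.
\end{lemma}

\begin{proof}
A $q$-extension is specified by a bijection $c$ from $[q]$ to a clique of the link. Two such maps give the same unlabeled graph if and only if they lie in the same orbit of $\Gamma$. Let $\Gamma(c,\sigma)$ be the set of $g\in\Gamma_\pi$ with $g\circ c=c\circ\sigma$. This set is nonempty exactly when the extension is fixed by $\pi\oplus\sigma$, and it is then a coset of the stabilizer $\Gamma_c$ of $c$ in $\Gamma$. The orbit of $c$ has $|\Gamma|/|\Gamma_c|$ elements, so
\[
|\Gamma|\,e_G(\pi,\sigma)=\sum_c|\Gamma(c,\sigma)|.
\]
Multiply by $\varphi(\sigma)/q!$ and sum over $\sigma\in\Sym_q$. On the left, collect the permutations of each cycle type. On the right, a pair $(g,Q)$ with $g(Q)=Q$ occurs once for each of the $q!$ maps $c$ with image $Q$, and each time $\sigma=c^{-1}gc$ has the cycle type of $g|_Q$.
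\end{proof}

\section{Branches}

As in \cite{cdnr}, we call a graph \emph{$k$-connected} if it has at least $k$ vertices and remains connected when any set of fewer than $k$ vertices is deleted. Fix an integer $k\ge1$ and a bound $w$ with $k\le w\le\infty$. Let $\G$ be the class of $k$-connected chordal graphs in which every clique has at most $w$ vertices. The case of most interest is $k=1$, $w=\infty$, where $\G$ consists of all connected chordal graphs.

We write $N[v]$ for the set consisting of a vertex $v$ and its neighbors, and call $v$ \emph{simplicial} if $N[v]$ is a clique. We use Dirac's theorem \cite{dirac} that a chordal graph which is not complete has two nonadjacent simplicial vertices. It implies that a chordal graph has a simplicial vertex outside any clique that is not the whole vertex set. The lemmas of this section are standard in substance, and we prove them in the form that we need.

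\begin{lemma}\label{l-glue}
Let $G$ be the union of graphs $G_1$ and $G_2$ whose common vertices form a set $S$ that is a clique in both, with $|S|\ge k$. Then $G\in\G$ if and only if $G_1,G_2\in\G$.
\end{lemma}

\begin{proof}
Each $G_i$ is an induced subgraph of $G$, and each clique of $G$ lies in one of them. So does each induced cycle, since otherwise the cycle would meet $S$ in two nonconsecutive vertices.

Now let $X$ be a set of fewer than $k$ vertices, so that $S\setminus X$ is a nonempty clique. The graph $G-X$ is connected if and only if each of its vertices has a path to $S\setminus X$. A shortest such path from a vertex of $G_i$ stays in $G_i$. Hence $G-X$ is connected if and only if $G_1-X$ and $G_2-X$ are.
\end{proof}

A \emph{branch} is a rooted graph $G\in\G$ whose root $K$ has at least $k$ vertices, such that $G-K$ is nonempty and connected and every vertex of $K$ has a neighbor in $G-K$.

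\begin{lemma}\label{l-branches}
For $k\le m\le w$, there is a bijection from unlabeled $m$-rooted graphs in $\G$ to finite multisets of unlabeled branches whose sets of colors are contained in $[m]$. It preserves weights and commutes with $\Sym_m$.
\end{lemma}

\begin{proof}
Let $G\in\G$ have root $K$. For each component $C$ of $G-K$, let $S$ be the set of vertices of $K$ with a neighbor in $C$. Then $|S|\ge k$, since otherwise deleting $S$ would separate $C$ from the nonempty set $K\setminus S$. By Lemma~\ref{l-glue}, the subgraph induced by $C\cup S$ and rooted at $S$ is a branch. We associate to $G$ the multiset of these branches.

Conversely, given a multiset of branches, glue each of them to the colored complete graph on $[m]$ by identifying vertices of the same color. The result is in $\G$ by Lemma~\ref{l-glue}. These two constructions are mutually inverse and respect weights and permutations of the colors.
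\end{proof}

\begin{lemma}\label{l-link}
The link of a branch is a nonempty connected chordal graph.
\end{lemma}

\begin{proof}
The link is an induced subgraph, so it is chordal. For the rest we use only that $G$ is chordal, that $C=G-K$ is nonempty and connected, and that every vertex of the clique $K$ has a neighbor in $C$. We use induction on $|C|$, the case $|C|=1$ being clear.

If $|C|>1$, choose a simplicial vertex $v$ of $G$ in $C$ and a neighbor $u$ of $v$ in $C$. Then $N[v]\subseteq N[u]$, so $G-v$ satisfies the same hypotheses, and its link is nonempty and connected. If $v$ belongs to the link of $G$, then so does its neighbor $u$. Thus the link of $G$ is connected as well.
\end{proof}

In particular, the root of a branch has fewer than $w$ vertices.

\section{A dissimilarity characteristic theorem}

For a partition $\mu$, define
\[
\eps_k(\mu)=\sum_{|\nu|\ge k}(-1)^{\ell(\mu)-\ell(\nu)}\binom{\mu}{\nu}.
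\]
This is zero if $|\mu|<k$, and $\eps_1(\mu)=(-1)^{\ell(\mu)-1}$ if $\mu$ is not empty. The invariant sets of a permutation $g$ of a finite set $Y$ are the unions of its cycles. M\"obius inversion on the Boolean lattice of these sets gives
\begin{equation}\label{e-mobius}
\sum_{Q\subseteq Y,\ g(Q)=Q}\eps_k(g|_Q)=
\begin{cases}1&\text{if }|Y|\ge k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{l-diss}
If $g$ is an automorphism of a $k$-connected chordal graph $H$, then
\[
\sum_Q\eps_k(g|_Q)=1,
\]
where $Q$ runs over the cliques of $H$ with $g(Q)=Q$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $H$ is complete, this is \eqref{e-mobius}. Otherwise, let $v$ be a simplicial vertex and let $O$ be its orbit under $g$. Every $u\in O$ is simplicial. Adjacent simplicial vertices have the same closed neighborhood, so the component of $u$ in the subgraph induced by $O$ is $N[u]\cap O$. Since $H$ is not complete, some vertex lies outside $N[u]$, and the clique $S_u=N[u]\setminus O$ separates that vertex from $u$. Hence $|S_u|\ge k$.

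It follows that $H$ is obtained from $H-O$ by gluing on complete graphs along cliques of size at least $k$. By Lemma~\ref{l-glue} with $w=\infty$, the chordal graph $H-O$ is $k$-connected. So by induction the invariant cliques disjoint from $O$ contribute $1$ to the sum.

An invariant clique that meets $O$ contains $O$, so there are none unless $O$ is a clique. In that case $N[g(v)]=N[v]$, so $N[v]$ and $S_v$ are invariant. The invariant cliques that meet $O$ are then the invariant subsets of $N[v]$ that are not contained in $S_v$. By \eqref{e-mobius}, they contribute $1-1=0$.
\end{proof}

For $k=1$, Lemma~\ref{l-diss} is the Hopf trace formula for the clique complex of $H$, which is contractible. With $g$ the identity, that case is well known and underlies Dohmen's chordal graph sieve \cite{dohmen}. Averaging the lemma over the automorphism group gives Otter's theorem \cite{otter} when $k=1$ and $H$ is a tree, and the theorem of Harary and Palmer \cite{hp} when $k=2$ and $H$ is a $2$-tree.

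\section{Counting unlabeled chordal graphs}

Let $U$ be the generating function, by number of vertices, for unlabeled graphs in $\G$. For a permutation $\pi\in\Sym_m$ of cycle type $\lambda$, with $m\ge k$, let $F_\lambda$ be the total weight of the unlabeled $m$-rooted graphs in $\G$ that are fixed by $\pi$. Let $A_\lambda$ be the total weight of those among them that are branches. Both series are zero if $|\lambda|>w$.

\begin{theorem}\label{t-main}
The generating function for unlabeled $k$-connected chordal graphs with no clique of more than $w$ vertices is
\begin{equation}\label{e-U}
U=\sum_{k\le|\mu|\le w}\eps_k(\mu)\,\frac{x^{|\mu|}}{z_\mu}\,F_\mu,
\end{equation}
where, for $k\le|\lambda|\le w$,
\begin{align}
F_\lambda&=\exp\biggl(\sum_{j\ge1}\frac1j\sum_{|\nu|\ge k}\binom{\lambda^j}{\nu}A_\nu(x^j)\biggr),\label{e-F}\\
A_\lambda F_\lambda&=\sum_{1\le|\mu|\le w-|\lambda|}(-1)^{\ell(\mu)-1}\,\frac{x^{|\mu|}}{z_\mu}\,F_{\lambda\cup\mu}.\label{e-A}
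\end{align}
These equations, with $A_\lambda(0)=0$, determine all the series. For $k=1$, the generating function for graphs that need not be connected is $\exp\bigl(\sum_{j\ge1}U(x^j)/j\bigr)$.
\end{theorem}

\begin{proof}
Let $\pi\in\Sym_m$ have cycle type $\lambda$. By Lemma~\ref{l-branches}, $F_\lambda$ counts the multisets of branches that are fixed by $\pi$. A branch with set of colors $S\subseteq[m]$ is fixed by $\pi^j$ if and only if $S$ is invariant under $\pi^j$ and the branch is fixed by the restriction of $\pi^j$ to $S$. These branches have total weight $\sum_{|\nu|\ge k}\binom{\lambda^j}{\nu}A_\nu$, so Lemma~\ref{l-multiset} gives \eqref{e-F}.

Next let $G$ be an $m$-rooted branch. Its link is a nonempty connected chordal graph by Lemma~\ref{l-link}, and each $g\in\Gamma_\pi$ restricts to an automorphism of the link. We apply Lemma~\ref{l-diss} to the link, with $1$ in place of $k$. It shows that the sum of $(-1)^{\cyc(g|_Q)-1}$ over the nonempty $g$-invariant cliques $Q$ of the link is $1$. Summing Lemma~\ref{l-average} over $q\ge1$, we get
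\begin{equation}\label{e-one}
\sum_{|\mu|\ge1}\frac{(-1)^{\ell(\mu)-1}}{z_\mu}\,e_G(\pi,\mu)=\frac{|\Gamma_\pi|}{|\Gamma|}.
\end{equation}
The right side is $1$ if $G$ is fixed by $\pi$ and $0$ otherwise.

Multiply \eqref{e-one} by the weight of $G$ and sum over all unlabeled $m$-rooted branches. An unlabeled extension determines $G$, which we recover by erasing the new colors. Therefore
\begin{equation}\label{e-AB}
A_\lambda=\sum_{|\mu|\ge1}(-1)^{\ell(\mu)-1}\,\frac{x^{|\mu|}}{z_\mu}\,B_{\lambda,\mu}.
\end{equation}
Here, for $\sigma\in\Sym_q$ of type $\mu$, the series $B_{\lambda,\mu}$ counts the unlabeled $(m+q)$-rooted graphs in $\G$ that are fixed by $\pi\oplus\sigma$ and that become branches when the $q$ new colors are erased. It is zero if $m+q>w$.

Suppose that $m+q\le w$, and consider any $(m+q)$-rooted graph in $\G$. Let $K$ and $Q$ be the sets of vertices with old and new colors. The set $Q$ is a nonempty clique joined to all of $K$. So erasing the new colors gives a branch if and only if every component left by deleting $K\cup Q$ has a neighbor in $Q$. In the multiset of Lemma~\ref{l-branches}, this says that every branch uses a new color.

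An arbitrary multiset splits uniquely into the branches that use a new color and those that do not. It is fixed by $\pi\oplus\sigma$ if and only if both parts are fixed, and the fixed parts of the second kind are counted by $F_\lambda$. Thus
\begin{equation}\label{e-factor}
F_{\lambda\cup\mu}=B_{\lambda,\mu}F_\lambda,
\end{equation}
and \eqref{e-A} follows from \eqref{e-AB}.

To prove \eqref{e-U}, regard $G\in\G$ as $0$-rooted. Its link is $G$ itself, and $\Gamma_\pi=\Gamma$ is its automorphism group. Lemmas~\ref{l-average} and~\ref{l-diss} give $\sum_\mu\eps_k(\mu)e_G(\pi,\mu)/z_\mu=1$. We multiply by the weight of $G$ and sum over all unlabeled $G\in\G$ to obtain \eqref{e-U}.

Each $F_\lambda$ has constant term $1$. So \eqref{e-A} expresses the coefficient of $x^d$ in $A_\lambda$ in terms of coefficients of lower degree, and \eqref{e-F} then gives the coefficient of $x^d$ in $F_\lambda$. Finally, the last assertion is Lemma~\ref{l-multiset} with $\pi$ the identity.
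\end{proof}

For example, when $k=1$ and $w=\infty$, a hand computation gives
\begin{align*}
F_1&=1+x+3x^2+10x^3+43x^4+215x^5+\cdots,\\
F_{1,1}&=1+3x+14x^2+72x^3+443x^4+\cdots,\\
F_2&=1+x+4x^2+12x^3+55x^4+\cdots,\\
F_{1,1,1}&=1+7x+54x^2+441x^3+\cdots,\\
F_{2,1}&=1+3x+16x^2+81x^3+\cdots,\\
F_3&=1+x+3x^2+12x^3+\cdots.
\end{align*}
The terms of \eqref{e-U} with $|\mu|\ge4$ cancel through degree $6$, and we find
\begin{align*}
U&=xF_1-\tfrac12x^2(F_{1,1}-F_2)+\tfrac16x^3(F_{1,1,1}-3F_{2,1}+2F_3)+O(x^7)\\
&=x+x^2+2x^3+5x^4+15x^5+58x^6+\cdots,
\end{align*}
in agreement with Table~\ref{t-known}.

\begin{proposition}\label{p-time}
For $w\le n$, the number of unlabeled graphs in $\G$ with $n$ vertices can be computed in time $e^{2\pi\sqrt{w/3}}\,n^{O(1)}$. In particular, the number of unlabeled chordal graphs with $n$ vertices can be computed in time $e^{O(\sqrt n)}$.
\end{proposition}

\begin{proof}
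The number of partitions of $i$ is at most $e^{\pi\sqrt{2i/3}}$ \cite[Theorem 14.5]{apostol}. Since $\sqrt i+\sqrt j\le\sqrt{2(i+j)}$, there are at most $P=(w+1)^2e^{2\pi\sqrt{w/3}}$ pairs of partitions of total size at most $w$. The pairs $(\lambda,\mu)$ in \eqref{e-A} are among these. A pair $(\lambda,\nu)$ with $|\lambda|\le w$ and $\binom\lambda\nu\ne0$ is determined by $\nu$ and the remaining parts of $\lambda$, so there are at most $P$ of these too.

We compute the coefficients of degree $1,2,\dots,n$ in turn, forming the sum $\sum_\nu\binom\lambda\nu A_\nu$ once for each $\lambda$. This and the evaluation of \eqref{e-U} take $Pn^{O(1)}$ arithmetic operations. The coefficients of $A_\lambda$ and $F_\lambda$ that occur count graphs with at most $2n$ vertices, so they are integers with $O(n^2)$ bits. The only divisions are by the numbers $z_\mu$, which divide $n!$, and by integers at most $n$. Hence each operation takes polynomial time. For the last statement take $k=1$ and $w=n$.
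\end{proof}

\section{Counting labeled chordal graphs}

For labeled graphs only the identity permutation is needed. Let $u$ be the exponential generating function for labeled graphs in $\G$. For $m\ge k$, let $f_m$ and $a_m$ be the exponential generating functions for $m$-rooted graphs in $\G$ and for $m$-rooted branches, in which only the uncolored vertices are labeled and counted.

\begin{theorem}\label{t-labeled}
We have
\[
u=\sum_{k\le q\le w}(-1)^{q-k}\binom{q-1}{k-1}\frac{x^q}{q!}\,f_q,
\]
where, for $k\le m\le w$,
\begin{equation}\label{e-lab}
f_m=\exp\biggl(\sum_{i=k}^m\binom mi a_i\biggr),\qquad
a_mf_m=\sum_{1\le q\le w-m}(-1)^{q-1}\frac{x^q}{q!}\,f_{m+q}.
\end{equation}
The coefficients of $u$ through degree $n$ can be computed with $O(n^3)$ arithmetic operations, and with $n^{2+o(1)}$ if fast multiplication of series is used.
\end{theorem}

\begin{proof}
The decomposition in Lemma~\ref{l-branches} and the exponential formula give the equation for $f_m$. By Lemmas~\ref{l-link} and~\ref{l-diss} with $g$ the identity, $a_m$ counts branches together with a nonempty clique $Q$ in the link, with sign $(-1)^{|Q|-1}$. If $|Q|=q$, we color $Q$ with $m+1,\dots,m+q$ in increasing order of labels. The labels of $Q$ contribute the factor $x^q/q!$. The rest of the structure is a set of branches that each use a new color, and as in \eqref{e-factor} these sets are counted by $f_{m+q}/f_m$. This gives the second equation. The formula for $u$ follows in the same way from Lemma~\ref{l-diss}, since
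\[
\eps_k(1^q)=\sum_{i=k}^q(-1)^{q-i}\binom qi=(-1)^{q-k}\binom{q-1}{k-1}.
\]

For the computation we may assume that $w\le n$. For $d=1,\dots,n$ in turn, we find the coefficient of $x^d$ in every $a_m$ and then in every $f_m$, using $f_m'=f_m\cdot(\log f_m)'$ for the exponential. There are $O(n^2)$ coefficients, and each is a sum of $O(n)$ products.

These sums make up $O(n)$ convolutions of length $O(n)$. For each $m$ there are the two products $a_mf_m$ and $f_m\cdot(\log f_m)'$. For each $d$, the sums $\sum_i\binom mi[x^d]a_i$, divided by $m!$, form a convolution in $m$. For each $s$, the sums $\sum_q(-1)^{q-1}[x^{d-q}]f_{m+q}/q!$ with $m+d=s$ form a convolution in $d$. A convolution of length $n$ can be computed with $n^{1+o(1)}$ operations even when each output term is required before later input terms are supplied \cite{hoeven}. This gives the second bound.
\end{proof}

For $k=1$ and $w=\infty$, the theorem gives $u=x+x^2/2!+4x^3/3!+35x^4/4!+541x^5/5!+\cdots$, again as in Table~\ref{t-known}.

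\section{Counting chordal graphs of bounded tree-width}

When $w$ is finite, Theorem~\ref{t-main} is a finite system in one variable. If $w=k+1$, then $\G$ is the class of $k$-trees. In this case $\eps_k(\mu)=1$ for $\mu\vdash k$ and $\eps_k(\lambda)=1-m_1(\lambda)$ for $\lambda\vdash k+1$, and \eqref{e-A} reads $A_\mu F_\mu=xF_{\mu\cup1}$. So \eqref{e-U} becomes
\[
x^{-k}U=\sum_{\lambda\vdash k+1}\frac{xF_\lambda}{z_\lambda}+\sum_{\mu\vdash k}\frac{F_\mu}{z_\mu}-\sum_{\mu\vdash k}\frac{A_\mu F_\mu}{z_\mu},
\]
which is the formula of Gainer-Dewar and Gessel.

We now take $k=1$ and $w=t+1$, so that $\G$ is the class of connected chordal graphs of tree-width at most $t$. Let $\rho_t$ and $\tilde\rho_t$ be the radii of convergence of $u$ and $U$. Thus $1/\rho_t$ is the constant $\gamma_t$ of \cite{cdnr}.

\begin{theorem}\label{t-growth}
Let $y_t$ be the positive solution of $ye^y=2^t/(et)$. As $t\to\infty$, both $\rho_t$ and $\tilde\rho_t$ are equal to
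\[
2^{-t}\bigl(y_t+O(t^2(3/4)^t)\bigr).
\]
In particular, $1/\rho_t\sim1/\tilde\rho_t\sim 2^t/(t\log2)$.
\end{theorem}

\begin{proof}
We assume throughout that $t$ is large. From $y_t+\log y_t=t\log2-\log t-1$ we see that $y_t\sim t\log 2$ and $y_t\le t\log2$. An unlabeled graph on $n$ vertices has at most $n!$ labelings, so $\tilde\rho_t\le\rho_t$. It suffices to bound $\rho_t$ from above and $\tilde\rho_t$ from below.

Let $0<x<\rho_t$. An $i$-rooted branch with $d$ labeled vertices may be regarded as a labeled graph in $\G$ with $d+i$ vertices, so each $a_i$ converges at $x$. Since $a_{t+1}=0$, equations \eqref{e-lab} give
\[
a_t=\frac{xf_{t+1}}{f_t}=x\exp\biggl(\sum_{i=1}^t\binom t{i-1}a_i\biggr).
\]
A root with one vertex joined to all of it is a branch, so $a_i\ge x$ for $i\le t$. With $M=2^t-t-1$, it follows that
\[
xe^{Mx}\le a_te^{-ta_t}\le\frac1{et}.
\]
Hence $Mxe^{Mx}\le 2^t/(et)$, that is, $Mx\le y_t$. Therefore $\rho_t\le y_t/M=2^{-t}\bigl(y_t+O(t^22^{-t})\bigr)$.

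For the lower bound, we write $A_i$ and $F_i$ in this proof for the series indexed by the partition $(1^i)$. By Lemma~\ref{l-link}, every branch has a $1$-extension. So by \eqref{e-factor} and \eqref{e-F}, for $1\le j\le t$ we have, coefficient by coefficient,
\begin{equation}\label{e-major}
A_j\le\frac{xF_{j+1}}{F_j}=x\exp\biggl(\sum_{r\ge1}\frac1r\sum_{i=1}^t\binom j{i-1}A_i(x^r)\biggr).
\end{equation}
If $p$ is a series with nonnegative coefficients and no constant term, and $0<x\le1/2$, then $\sum_rp(x^r)/r\le p(x)\sum_rx^{r-1}/r\le(1+x)p(x)$.

Suppose now that $0<x\le1/2$ and that positive numbers $\alpha_1,\dots,\alpha_t$ satisfy
\begin{equation}\label{e-super}
E_j:=(1+x)\sum_{i=1}^t\binom j{i-1}\alpha_i\le\log\frac{\alpha_j}x\qquad(1\le j\le t).
\end{equation}
Then \eqref{e-major} shows, by induction on $d$, that the truncation of each $A_j$ at degree $d$ has value at most $\alpha_j$ at $x$. So $A_1$ and $F_1$ converge at $x$. Since $U\le xF_1$ coefficient by coefficient, we conclude that $\tilde\rho_t\ge x$.

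It remains to satisfy \eqref{e-super}. Let $x=2^{-t}y$ with $0<y\le y_t$, and put
\[
b=\tfrac45t,\qquad \alpha_t=1/t,\qquad \alpha_i=x\exp(b\,2^{i-t})\quad(1\le i<t).
\]
We claim that, uniformly in $y$ and in $1\le j\le t$,
\begin{equation}\label{e-claim}
\sum_{i=1}^{t-1}\binom j{i-1}\alpha_i\le2^jx\bigl(1+O(t(3/4)^t)\bigr).
\end{equation}
Let $R=\lceil\log_2t\rceil$. For $i<t-R$ we have $b\,2^{i-t}\le1$, so $\alpha_i\le x(1+2b\,2^{i-t})$. These terms contribute at most
\[
x\bigl(2^j+4b\,3^j2^{-t}\bigr)\le2^jx\bigl(1+4b(3/4)^t\bigr).
\]
The other $R$ terms vanish unless $j\ge t-R-1$. In each of them $\binom j{i-1}\le t^{R+1}$ and $\alpha_i\le xe^{2t/5}$, so together they contribute at most
\[
2^jx\,R(2t)^{R+1}\bigl(e^{2/5}/2\bigr)^t.
\]
This is $2^jx\cdot o((3/4)^t)$, because $e^{2/5}<3/2$. Thus \eqref{e-claim} holds.

For $j\le t-2$, the number $\alpha_t$ does not occur in $E_j$, and \eqref{e-claim} gives $E_j\le(1+o(1))\,y\,2^{j-t}$. For $j=t-1$ there is an additional term of at most $2/t$. Since $y\le t\log2$ and $\log2<4/5$, in both cases $E_j\le b\,2^{j-t}$, as required.

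For $j=t$, \eqref{e-claim} gives $E_t\le1+y+\delta$, where $\delta=Ct^2(3/4)^t$ for an absolute constant $C$. Choose $y=y_t-\delta$. Then
\[
xe^{E_t}\le2^{-t}y_te^{1+y_t}=1/t=\alpha_t,
\]
which is the last condition in \eqref{e-super}. Hence $\tilde\rho_t\ge2^{-t}(y_t-\delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{apostol} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{brw} E. A. Bender, L. B. Richmond, and N. C. Wormald, \emph{Almost all chordal graphs split}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 214--221.

\bibitem{cdnr} J. Castellv\'i, M. Drmota, M. Noy, and C. Requil\'e, \emph{Chordal graphs with bounded tree-width}, arXiv:2301.00194.

\bibitem{cr} J. Castellv\'i and C. Requil\'e, \emph{Enumeration of unlabelled chordal graphs with bounded tree-width}, extended abstract, 2024.

\bibitem{dirac} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

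\bibitem{dohmen} K. Dohmen, \emph{Bonferroni-type inequalities via chordal graphs}, Combin. Probab. Comput. \textbf{11} (2002), 349--351.

\bibitem{gainer} A. Gainer-Dewar, \emph{$\Gamma$-species and the enumeration of $k$-trees}, Electron. J. Combin. \textbf{19} (2012), no.~4, P45.

\bibitem{gg} A. Gainer-Dewar and I. M. Gessel, \emph{Counting unlabeled $k$-trees}, J. Combin. Theory Ser. A \textbf{126} (2014), 177--193.

\bibitem{hp} F. Harary and E. M. Palmer, \emph{On acyclic simplicial complexes}, Mathematika \textbf{15} (1968), 115--122.

\bibitem{hl} \'U. H\'ebert-Johnson and D. Lokshtanov, \emph{Sampling unlabeled chordal graphs in expected polynomial time}, arXiv:2501.05024.

\bibitem{hlv} \'U. H\'ebert-Johnson, D. Lokshtanov, and E. Vigoda, \emph{Counting and sampling labeled chordal graphs in polynomial time}, arXiv:2308.09703.

\bibitem{hoeven} J. van der Hoeven, \emph{Relax, but don't be too lazy}, J. Symbolic Comput. \textbf{34} (2002), 479--542.

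\bibitem{oeis} OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, \texttt{https://oeis.org}.

\bibitem{otter} R. Otter, \emph{The number of trees}, Ann. of Math. (2) \textbf{49} (1948), 583--599.

\bibitem{robinson} R. W. Robinson, \emph{Counting unlabeled acyclic digraphs}, Combinatorial Mathematics V, Lecture Notes in Math., vol. 622, Springer, 1977, pp. 28--43.

\bibitem{sun} M. Sun, \emph{Counting unlabeled chordal graphs by equivariant evaporation}, arXiv:2607.02613.

\bibitem{wormald} N. C. Wormald, \emph{Counting labelled chordal graphs}, Graphs Combin. \textbf{1} (1985), 193--200.

\end{thebibliography}

\end{document}
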